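\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[2]{\|#1\|_{\mathcal{C}^{#2}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Riemann sums over arbitrary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

If $f$ is a smooth function and $c$ a positive number, the
Euler--Maclaurin formula describes the Riemann sums of $f$ over $[0,c]$
to all orders as $t\to\infty$:
\begin{multline}
\label{eq:1.1}
\frac1t\sum_{0\le k\le tc}f\Big(\frac kt\Big)\sim\int_0^cf\,dx\\
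+\sum_{j\ge1}\frac{t^{-j}}{j!}
\Big((-1)^jB_j(\{tc\})f^{(j-1)}(c)-B_j(0)f^{(j-1)}(0)\Big),
\end{multline}
where the $B_j$ are the Bernoulli polynomials. No arithmetic condition
on $c$ is needed. In the plane this changes. Hardy and Littlewood
\cite{HL} found that the number of lattice points in a large right
triangle depends on how well the slope of its hypotenuse can be
approximated by rationals. The known $n$-dimensional versions of
(\ref{eq:1.1}) accordingly assume that the facets of the polytope have
rational normals.

The purpose of this article is to remove that assumption and to
determine exactly how much of the expansion survives. Let
$\Delta\subset\RR^n$, $n\ge2$, be any $n$-dimensional convex polytope.
For real $t\ge1$ and $y\in\RR^n$ put
\begin{equation}
\label{eq:1.2}
R^\Delta_{t,y}(f)=\frac1{t^n}\sum_{x\in\Delta\cap t^{-1}(\ZZ^n+y)}f(x).
\end{equation}
We will attach to $\Delta$ an explicit Diophantine exponent
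$\kappa(\Delta)$. Our main result, stated in full in \S\ref{sec:4}, is
that for every $\sigma<\kappa(\Delta)$, uniformly in $y$,
\begin{equation}
\label{eq:1.3}
R^\Delta_{t,y}(f)=\sum_{k_F+|a|<\sigma}t^{-k_F-|a|}\,
b_{F,a}(y-tv_F)\int_F\partial_F^af+O(t^{-\sigma}),
\end{equation}
and that no formula of this kind holds for any $\sigma>\kappa(\Delta)$.
Here $F$ runs over the faces of $\Delta$, $k_F$ is the codimension of
$F$, $v_F$ is a point of $F$, $\partial_F^a$ is a normal derivative,
and the $b_{F,a}$ are bounded periodic functions. The exponent is
infinite if and only if all facet normals are rational, and otherwise
lies in $[1,n]$. If the normals are algebraic, a finite $\kappa(\Delta)$
is a rational number, the value of a finite system of linear programs.
For algebraic polytopes in $\RR^3$ it is the least dimension over $\QQ$
spanned by the coordinates of an irrational facet normal.

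For simple lattice polytopes, integral $t$ and $y=0$, (\ref{eq:1.3}) is
the theorem of Guillemin and Sternberg \cite{GS}, who write it by means
of Todd operators. Tate \cite{T} extended it to all lattice polytopes,
and Berline and Vergne \cite{BV} to real $t$ and all polyhedra with
rational normals; shifted sums over lattice simplices are treated in
\cite{BCGGM}. All of these belong to the case $\kappa=\infty$. The work
on irrational polytopes known to us concerns the counting problem,
$f=1$. Randol \cite{R} obtained the error $O(t^{n-2+\epsilon})$ in the
count for algebraic polytopes with irrational facets, and Skriganov
\cite{Sk1} obtained $O(t^\epsilon)$ for polytopes in suitably general
position. Right-angled simplices were studied by Spencer \cite{Sp} and
Borda \cite{Bo}. Closest to us is the recent paper of Skriganov
\cite{Sk2}, which gives for these simplices a polynomial main term and
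sharp error exponents, among them $O(t^\epsilon)$ in the algebraic
case. For polygons much finer metric results are in \cite{AG}. We share
with these works the use of Poisson summation, and our count of
dual lattice points in dyadic boxes follows the method of \cite{Sk1}.
We do not address the endpoint $\sigma=\kappa$, where logarithms can
appear, and our optimality statement concerns all $f$ and all $y$
together: a particular $f$ or $y$ may do better.

The paper is arranged as follows. In \S\ref{sec:2} we define $\kappa$
and prove the basic estimate, with its converse, for the cone of
$\Delta$ along an edge. In \S\ref{sec:3} we deduce an expansion for the
cone along any face, and in \S\ref{sec:4} we assemble these into
(\ref{eq:1.3}) and into a Todd operator formula. In \S\ref{sec:5} we
compute $\kappa$ for algebraic polytopes and obtain an Ehrhart theorem
for them.

\section{Euler--Maclaurin along an edge}
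\label{sec:2}

By a \emph{wedge} we mean an $n$-dimensional polyhedral cone
$W=\{x:\ell_i(x)\ge0\text{ for all }i\}$, the $\ell_i$ being nonzero
real linear forms. We define $R^W_{t,y}$ as in (\ref{eq:1.2}) and put
$\hat f(\xi)=\int f(x)e^{-2\pi i\ip\xi x}dx$. Constants implied by
$O$, $\lesssim$ and $\asymp$ never depend on $t$ or $y$.

The function $y\mapsto R^W_{t,y}(f)$ is $\ZZ^n$-periodic, and its $m$-th
Fourier coefficient is $\widehat{f1_W}(tm)$. It is \emph{continuous from
$W$}: its value at $y+z$ tends to its value at $y$ as $z\to0$ in $W$.
Hence a bound for almost all $y$ is a bound for all $y$. Moreover
\begin{equation}
\label{eq:2.1}
R^W_{t,y}(f)=\lambda^nR^W_{\lambda t,y}(f(\lambda\,\cdot)),\qquad
R^{v+W}_{t,y}(f)=R^W_{t,y-tv}(f(v+\cdot)).
\end{equation}

In this section $W=\RR\alpha+K$, where $\alpha$ is a unit vector and
$K\subset\alpha^\perp$ is a pointed cone with unit edge vectors
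$\beta_1,\dots,\beta_p$. Triangulate $K$ without new edges, and let
$\mathcal T$ be the collection of index sets of the maximal cones. For
$\operatorname{Re}\ip z{\beta_j}>0$ we have
\begin{equation}
\label{eq:2.2}
\int_Ke^{-\ip zx}dx=\frac{A(z)}{\prod_j\ip z{\beta_j}},\qquad
A(z)=\sum_{J\in\mathcal T}|\det\beta_J|\prod_{j\notin J}\ip z{\beta_j}.
\end{equation}
The polynomial $A$, the adjoint of \cite{W}, is homogeneous of degree
$q=p-n+1$. It is constant if $K$ is simplicial. As in H\"ormander's
theory of constant coefficient operators we use the majorant
$\tilde A(\xi)=\max_{|\eta|\le1}|A(\xi+\eta)|$. It satisfies
\begin{gather}
\label{eq:2.3}
|A(\xi-\eta)|\lesssim(1+|\eta|)^q\tilde A(\xi),\qquad
\tilde A(s\xi)\le s^q\tilde A(\xi)\quad(s\ge1),\\
\label{eq:2.4}
\tilde A(\xi)\lesssim\sum_{J\in\mathcal T}\prod_{j\notin J}
(1+|\ip\xi{\beta_j}|).
\end{gather}
For $r\in(0,1]^p$ and $t>0$ let
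\begin{gather}
|\xi|_r=\max\big(|\ip\xi\alpha|,\ \max_jr_j|\ip\xi{\beta_j}|\big),\qquad
B(t,r)=\{m\in\ZZ^n:|tm|_r\le1\},\notag\\
\label{eq:2.5}
D(t,r)=r_1\cdots r_p\cdot\#B(t,r)\cdot
\max_{m\in B(t,r)}|\ip{tm}\alpha|\,\tilde A(tm).
\end{gather}
Put $D(t)=\sup_rD(t,r)$ and
\begin{equation}
\label{eq:2.6}
\kappa(W)=\sup\{\sigma:D(t)=O(t^{-\sigma})\text{ as }t\to\infty\}.
\end{equation}
Thus $D$ measures the density of lattice points which are nearly, but
not exactly, orthogonal to $\alpha$. For each $J\in\mathcal T$ we have
$\#B(t,r)\lesssim(1+1/t)^n\prod_{j\in J}r_j^{-1}$, so (\ref{eq:2.4})
gives
\begin{equation}
\label{eq:2.7}
D(t)\lesssim(1+1/t)^n\qquad(t>0).
\end{equation}

We say that $W$ satisfies $(E_\sigma)$ if for some $M$
\begin{equation}
\label{eq:2.8}
|R^W_{t,y}(\partial_\alpha g)|\lesssim t^{-\sigma}\nrm gM
\end{equation}
for all $t\ge1$, all $y$ and all smooth $g$ supported in a fixed ball
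about $0$. By (\ref{eq:2.1}) the radius of the ball is immaterial.

\begin{theorem}
\label{th:2.1}
Let $\sigma>0$. If $\sigma<\kappa(W)$, then $W$ satisfies $(E_\sigma)$.
If $W$ satisfies $(E_\sigma)$, then $D(t)=O(t^{-\sigma})$, and so
$\sigma\le\kappa(W)$.
\end{theorem}

Since $\int_W\partial_\alpha g=0$, the elementary $O(1/t)$ estimate for
Riemann sums gives $(E_1)$. Hence $\kappa(W)\ge1$ always.

The first of two lemmas shows that a lattice occupies few scales near a
hyperplane, however well the hyperplane is approximated by rational
ones.

\begin{lemma}
\label{lem:2.2}
Let $t\ge2$, let $X$ be a subset of $t^{-1}(\ZZ^n+y)$ in the unit ball,
and let $\ell$ be a linear form which is positive on $X$. Then $\ell(X)$
meets $O(\log t)$ of the intervals $[2^h,2^{h+1})$, $h\in\ZZ$.
\end{lemma}

\begin{proof}
Using every second occupied interval, choose $x_0,\dots,x_Q\in X$ with
$\ell(x_{j+1})\ge2\ell(x_j)$. Each of the positive numbers
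$\ell(x_j-x_0)$, $j\ge1$, is more than twice the preceding one, so their
$2^Q$ subset sums are distinct. The subset sums of the integer vectors
$t(x_j-x_0)$ are then distinct as well. They have length at most $2Qt$,
so $2^Q\le(4Qt+1)^n$ and $Q=O(\log t)$.
\end{proof}

Next we cut $1_W$ into smooth pieces. Let $s_1,\dots,s_p$ be independent
random variables with a common density $\omega\in\Cinf_0((1,2))$, and let
$\mu_{j,l}$ be the law of $2^{-l}s_j\beta_j$. For integers
$l_1,\dots,l_p\ge1$ put
\[
P_l=1_W*(\mu_{1,l_1}-\mu_{1,l_1-1})*\dots*(\mu_{p,l_p}-\mu_{p,l_p-1}).
\]
This function vanishes outside $W$ and is constant in the direction
$\alpha$. Let $\psi\in\Cinf_0(\RR)$ be the primitive of
$\omega(s)-\frac12\omega(s/2)$, and let $r_j=2^{-l_j}$. By
(\ref{eq:2.2}), the restriction of $P_l$ to $\alpha^\perp$ is a smooth
compactly supported function with Fourier transform
\begin{equation}
\label{eq:2.9}
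A(2\pi i\xi)\prod_jr_j\hat\psi(r_j\ip\xi{\beta_j}).
\end{equation}
For $x$ in the interior of $W$ let
\[
d_j(x)=\max\{s:x-s\beta_j\in W\}
=\min\{\ell_i(x)/\ell_i(\beta_j):\ell_i(\beta_j)>0\}.
\]
Fix a ball $U$ about $0$, of radius at most $1$, which meets none of the
sets $W+\beta_j$.

\begin{lemma}
\label{lem:2.3}
Let $x\in U$ be interior to $W$. Then $P_l(x)=0$ unless
$2^{l_j}d_j(x)\ge1$ for all $j$. Moreover
\[
|P_l(x)|\lesssim\min_j\,(2^{l_j}d_j(x))^{-1}
\qquad\text{and}\qquad\sum_lP_l(x)=1.
\]
\end{lemma}

\begin{proof}
Let $\Phi_L(x)$ be the probability that
$x-\sum2^{-L_j}s_j\beta_j\in W$. Then $P_l$ is an alternating sum of the
$\Phi_L$ with $L_j\in\{l_j,l_j-1\}$. If $2^{-L_j}>d_j(x)$ for some $j$
then $\Phi_L(x)=0$, which proves the first assertion.

For the second it suffices to show that lowering $L_j$ from $l_j$ to
$l_j-1$ changes $\Phi_L(x)$ by $O(2^{-l_j}/d_j(x))$. We may assume
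$2^{-l_j}\le d_j(x)/8$. Put $Z=\sum_{k\ne j}2^{-L_k}s_k\beta_k$. The two
events can differ only if, for some $i$ with $\ell_i(\beta_j)>0$,
\[
0\le\ell_i(x)-\ell_i(Z)\le4\cdot2^{-l_j}\ell_i(\beta_j)\le\ell_i(x)/2.
\]
This is possible only if $2^{-L_k}\ell_i(\beta_k)\ge\ell_i(x)/4p$ for
some $k\ne j$. In that case $\ell_i(Z)$ has density $O(1/\ell_i(x))$, so
the probability in question is
$O(2^{-l_j}\ell_i(\beta_j)/\ell_i(x))=O(2^{-l_j}/d_j(x))$.

In particular $\sum P_l(x)$ converges absolutely. Its partial sum over
$1\le l_j\le L$ telescopes. The terms containing some $\mu_{j,0}$ are
supported in $W+\beta_j$ and vanish at $x$. The remaining term is
$\Phi_{(L,\dots,L)}(x)$, which equals $1$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2.1}]
Let $\sigma<\sigma'<\kappa(W)$, let $g$ be supported in $U$ and let
$t\ge2$. We may assume that no point of $t^{-1}(\ZZ^n+y)$ lies on a
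hyperplane $\ell_i=0$. Let $X$ be the set of these points in $U\cap W$.
Let $\mathcal L$ be the set of $l$ such that for each $j$ there is an
$x\in X$ with
\begin{equation}
\label{eq:2.10}
1\le2^{l_j}d_j(x)\le t^{2\sigma}.
\end{equation}
By Lemma \ref{lem:2.2}, $\#\mathcal L=O((\log t)^{2p})$. By Lemma
\ref{lem:2.3}, for $x\in X$,
\[
\sum_{l\notin\mathcal L}|P_l(x)|\lesssim
\sum_{2^{h+1}>t^{2\sigma}}(h+2)^p2^{-h}\lesssim t^{-\sigma},
\]
where we grouped the $l$ according to the size $2^h$ of
$\max_j2^{l_j}d_j(x)$. Since $\#X=O(t^n)$ and $\partial_\alpha P_l=0$,
\begin{equation}
\label{eq:2.11}
R^W_{t,y}(\partial_\alpha g)=\sum_{l\in\mathcal L}
R^{\RR^n}_{t,y}(\partial_\alpha(P_lg))+O(t^{-\sigma}\nrm g1).
\end{equation}
The transform of $P_lg$ is the convolution, along $\alpha^\perp$, of
$\hat g$ with (\ref{eq:2.9}). By (\ref{eq:2.3}), and because $r_j\le1$,
for every $N$ there is an $M$ with
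\[
|\widehat{P_lg}(\xi)|\lesssim\nrm gM\,r_1\cdots r_p\,
\tilde A(\xi)(1+|\xi|_r)^{-N-q-1}.
\]
Apply Poisson summation, and group the frequencies $m$ by the least
$h\ge0$ for which $m\in B(2^{-h}t,r)$. Using (\ref{eq:2.3}) again we get
\begin{equation}
\label{eq:2.12}
|R^{\RR^n}_{t,y}(\partial_\alpha(P_lg))|\lesssim
\nrm gM\sum_{h\ge0}2^{-hN}D(2^{-h}t,r).
\end{equation}
For large $N$ the terms with $2^h>\sqrt t$ total $O(t^{-\sigma'})$ by
(\ref{eq:2.7}), and so do the others because $\sigma'<\kappa(W)$. With
(\ref{eq:2.11}) this proves $(E_\sigma)$.

Conversely, assume $(E_\sigma)$. Then (\ref{eq:2.8}) holds for Schwartz
functions $g$, with a Schwartz norm on the right. To see this, decompose
$g$ smoothly into pieces supported in the unit ball and in dyadic
annuli, and rescale each piece by (\ref{eq:2.1}).

Fix $\chi\in\Cinf_0((-2,2))$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$,
and fix $\lambda\in\alpha^\perp$ with all $\ip\lambda{\beta_j}>0$. Given
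$t\ge1$ and $r$, put
\[
\zeta(m)=\chi(\ip{tm}\alpha)\prod_j\chi(r_j\ip{tm}{\beta_j}),\qquad
Q(m)=\ip{tm}\alpha A(\lambda+2\pi itm).
\]
We claim that for $m_1\in\ZZ^n$ with $|tm_1|_r\le2q+3$,
\begin{equation}
\label{eq:2.13}
r_1\cdots r_p\,\Big|\sum_mQ(m)\zeta(m-m_1)\Big|\lesssim t^{-\sigma},
\end{equation}
uniformly in $r$ and $m_1$. Choose $g$, in a fixed bounded set of
Schwartz functions, equal on $W$ to $g_0(\ip x\alpha)e^{-\ip\lambda x}$,
where $\hat g_0(s)=\chi(s-\ip{tm_1}\alpha)$. The function
$y\mapsto R^W_{t,y}(\partial_\alpha g)$ is $O(t^{-\sigma})$. By
(\ref{eq:2.2}) its Fourier coefficients are
\[
2\pi i\,Q(m)\,\chi(\ip{t(m-m_1)}\alpha)\Big/
\prod_j\ip{\lambda+2\pi itm}{\beta_j}.
\]
Multiply them, for each $j$, by $G_j(r_j\ip{tm}{\beta_j})$, where
\[
G_j(s)=(r_j\ip\lambda{\beta_j}+2\pi is)\,\chi(s-r_j\ip{tm_1}{\beta_j}).
\]
The $G_j$ lie in a bounded subset of $\Cinf_0(\RR)$, so this amounts to
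convolving in $y$ with measures of bounded mass. The result is a
trigonometric polynomial which is $O(t^{-\sigma})$. Its value at $y=0$
gives (\ref{eq:2.13}).

Let $Z=\sum\zeta(m)\ge\#B(t,r)$, and let
$\mathcal EQ(\xi)=Z^{-1}\sum_mQ(\xi+m)\zeta(m)$. The operator
$1-\mathcal E$ lowers the degree of a polynomial, so
$(1-\mathcal E)^{q+2}Q=0$. Thus $Q$ is a fixed linear combination of
$\mathcal EQ,\dots,\mathcal E^{q+2}Q$. For $m_0\in B(t,r)$, each of
these, evaluated at $m_0$, is an average of values $\mathcal EQ(m_1)$
with $|tm_1|_r\le2q+3$. Hence (\ref{eq:2.13}) gives
\[
r_1\cdots r_p\cdot\#B(t,r)\cdot|Q(m_0)|\lesssim t^{-\sigma}.
\]
Finally let $\lambda$ run through a finite set of such vectors, chosen
so that a polynomial of degree $\le q$ on $\alpha^\perp$ is determined by
its values there. Then
$\tilde A(\xi)\lesssim\max_\lambda|A(\lambda+2\pi i\xi)|$, and
$D(t,r)\lesssim t^{-\sigma}$ follows.
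\end{proof}

As an example, let $W$ be a half-plane with irrational boundary. Let
$\nu\in[1,\infty]$ be the supremum of the $\nu'$ for which
$|\ip m\alpha|<|m|^{-\nu'}$ has infinitely many integer solutions. If
$\nu'>\nu$, the points of $B(t,r)$ are $\gtrsim t^{1/\nu'}$ apart, whence
$D(t)\lesssim t^{-1-1/\nu'}$. If $\nu'<\nu$, a solution $m$ gives
$D(t,r)\ge t^{-1-1/\nu'}$ for $t=|\ip m\alpha|^{-1}$ and $r=1/(t|m|)$. So
$\kappa(W)=1+1/\nu$, which is the exponent found in \cite{HL}.

\section{Euler--Maclaurin for wedges}
\label{sec:3}

For a face $F$ of $\Delta$, including $\Delta$ itself, let $L_F$ be the
linear space parallel to $F$, $k_F$ its codimension, and $v_F$ a point in
the relative interior of $F$. Let $W_F$ be the wedge generated by
$\Delta-v_F$. Its faces are the cones $G_F$ generated by $G-v_F$, where
$G$ runs over the faces containing $F$; in particular $F_F=L_F$. If $e$
is an edge, $W_e$ is of the type studied in \S\ref{sec:2}, and we define
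\begin{equation}
\label{eq:3.1}
\kappa(\Delta)=\min_e\kappa(W_e).
\end{equation}
For each $F$ fix a complement of $L_F$, for instance $L_F^\perp$, and
linear coordinates on it. Write $\partial_F^a$ for the derivatives in
these coordinates. Integrals over faces are taken with respect to
Euclidean measure.

Throughout this section $0<\sigma<\kappa(\Delta)$ and $\sigma$ is not an
integer. Test functions are supported in an arbitrary fixed ball, and
$\|f\|$ denotes a $\mathcal C^M$ norm whose order may increase from line
to line.

\begin{lemma}
\label{lem:3.1}
If $v\in L_F$, then
$|R^{W_F}_{t,y}(\partial_vg)|\lesssim t^{-\sigma}\|g\|$.
\end{lemma}

\begin{proof}
The edges of $F$ span $L_F$, so we may assume that $v$ is the direction
of an edge $e\subset F$. For large $s$ and $z=s(v_F-v_e)$, the wedge
$W_e$ coincides with $z+W_F$ on a ball about $z$ as large as we please.
Now apply (\ref{eq:2.1}) and Theorem \ref{th:2.1}.
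\end{proof}

\begin{theorem}
\label{th:3.2}
For $k_G+|a|<\sigma$ there are bounded functions $b_{G,a}$ on $\RR^n$,
invariant under $\ZZ^n+L_G$ and continuous from $W_G$, such that for
every face $F$
\begin{equation}
\label{eq:3.2}
R^{W_F}_{t,y}(f)=\sum_{G\supseteq F}\ \sum_{k_G+|a|<\sigma}
t^{-k_G-|a|}\,b_{G,a}(y)\int_{G_F}\partial_G^af+O(t^{-\sigma}\|f\|).
\end{equation}
The function $b_{G,a}$ does not depend on $\sigma$, and depends on
$\Delta$ only through $W_G$.
\end{theorem}

\begin{proof}
We use induction on $k=k_F$. Let $S_{t,y}(f)$ be $R^{W_F}_{t,y}(f)$ minus
the terms of (\ref{eq:3.2}) with $G\ne F$, which are already defined.
Then
\begin{equation}
\label{eq:3.3}
S_{t,y}(f)=\lambda^nS_{\lambda t,y}(f(\lambda\,\cdot)),\qquad
S_{t,y+z}(f)=S_{t,y}(f(\cdot+z/t))\quad(z\in L_F).
\end{equation}
Write $x=(x',x'')$, with $x'\in L_F$ and $x''$ in the chosen complement.
We first show that $S_{t,y}(f)=O(t^{-\sigma}\|f\|)$ in two cases, in
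the first of which $\|f\|$ is to be read as $\|g\|$.

(i) \emph{$f=\partial_vg$ with $v\in L_F$.} The integrals over the $G_F$
vanish, and Lemma \ref{lem:3.1} applies.

(ii) \emph{All derivatives of $f$ of order $\le M$ vanish on $L_F$.} Here
$M>\sigma$ is at least the order of the norms in the earlier steps of
the induction. Every point outside $L_F$ has a conic, $L_F$-invariant
neighborhood $\Omega$ which either misses $W_F$, or in which $W_F$ and
its faces coincide with $W_G$ and its faces for some $G\supsetneq F$. On
$\Cinf_0(\Omega)$ the functional $S_{t,y}$ is therefore zero or the
remainder in (\ref{eq:3.2}) for $W_G$. Take a finite partition of unity
$\chi_\nu(x'')$, homogeneous of degree $0$, subordinate to such
neighborhoods. Because of the vanishing of $f$, we have
$\nrm{\chi_\nu f}M\lesssim\nrm f{M+1}$, and $\chi_\nu f$ is a
$\mathcal C^M$-limit of functions in $\Cinf_0(\Omega)$. The induction
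hypothesis now applies.

Choose test functions $\theta'(x')$ with integral $1$ and $\theta''(x'')$
equal to $1$ near $0$. Put
\[
\theta_a=\theta'(x')\theta''(x'')\frac{(x'')^a}{a!},\qquad
I_a(f)=\int_{L_F}\partial_F^af.
\]
By Taylor's formula in $x''$, the function
$f-\sum_{|a|\le M}I_a(f)\theta_a$ is the sum of a function of type (ii)
and of the functions
\[
\big(\partial_F^af(x',0)-I_a(f)\theta'(x')\big)\,
\theta''(x'')\frac{(x'')^a}{a!}.
\]
The first factor here has integral zero over $L_F$. Integrating in one
variable at a time, we can write it as the divergence of a compactly
supported vector field on $L_F$ with norm $O(\|f\|)$. So these functions
are sums of functions of type (i), and
\begin{equation}
\label{eq:3.4}
S_{t,y}(f)=\sum_{|a|\le M}I_a(f)S_{t,y}(\theta_a)+O(t^{-\sigma}\|f\|).
\end{equation}

It remains to see how the coefficients depend on $t$. We compare
neighboring scales, as in the moment expansion of a distribution
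\cite{EK}. Let $b_a(t,y)=t^{k+|a|}S_{t,y}(\theta_a)$ and
$1\le\lambda\le2$. We have
$I_{a'}(\theta_a(\lambda\,\cdot))=\delta_{aa'}\lambda^{|a|+k-n}$. So
(\ref{eq:3.3}), and (\ref{eq:3.4}) at the parameter $\lambda t$, give
\[
b_a(t,y)=b_a(\lambda t,y)+O(t^{k+|a|-\sigma}).
\]
Also $b_a(1,y)$ is bounded. Sum over dyadic scales. If $k+|a|>\sigma$ we
find $b_a(t,y)=O(t^{k+|a|-\sigma})$. If $k+|a|<\sigma$ we find that
$b_a(t,y)$ converges uniformly to a bounded function $b_{F,a}(y)$, with
error $O(t^{k+|a|-\sigma})$. Substituting in (\ref{eq:3.4}) gives
(\ref{eq:3.2}).

Periodicity and continuity from $W_F$ pass to the uniform limit. For
fixed $z\in L_F$, (\ref{eq:3.3}) and (\ref{eq:3.4}) give
$S_{t,y+z}(\theta_a)=S_{t,y}(\theta_a)+O(t^{-\sigma})$, so $b_{F,a}$ is
$L_F$-invariant. Increasing $\sigma$ changes $S_{t,y}(\theta_a)$ by
$O(t^{-\sigma})$, which does not affect the limit. Finally, the
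construction uses only $W_F$ and the chosen complements.
\end{proof}

\section{Riemann sums over polytopes}
\label{sec:4}

We can now state and prove the main result.

\begin{theorem}
\label{th:4.1}
Let $\Delta\subset\RR^n$ be an $n$-dimensional convex polytope, let
$\kappa(\Delta)$ be defined by (\ref{eq:2.6}) and (\ref{eq:3.1}), and let
$\sigma>0$.
\begin{enumerate}
\item If $\sigma<\kappa(\Delta)$, then for every $f\in\Cinf(\RR^n)$ the
expansion (\ref{eq:1.3}) holds, uniformly in $y$, with the bounded
periodic functions $b_{F,a}$ of Theorem \ref{th:3.2}.
\item Suppose there are constant coefficient differential operators
$\mathcal D_{F,t,y}$, of any order and depending on $t$ and $y$ in any
way, such that for every $f\in\Cinf(\RR^n)$
\begin{equation}
\label{eq:4.1}
\sup_y\Big|R^\Delta_{t,y}(f)-\sum_F\int_F\mathcal D_{F,t,y}f\Big|
=O(t^{-\sigma}).
\end{equation}
Then $\sigma\le\kappa(\Delta)$.
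\end{enumerate}
\end{theorem}

\begin{proof}
(1) By increasing $\sigma$ slightly we may assume that it is not an
integer. Using a partition of unity, we may also assume that $f$ is
supported near a point $v$ in the relative interior of a face $F$, where
$\Delta$ coincides with $v+W_F$. Apply (\ref{eq:2.1}) and
(\ref{eq:3.2}). For $G\supseteq F$ we have $v-v_G\in L_G$, so
$b_{G,a}(y-tv)=b_{G,a}(y-tv_G)$.

(2) Let $e$ be an edge with direction $\alpha$, and let $g$ be supported
in a small closed ball about $v_e$. The faces meeting this ball contain
$e$, so all the integrals in (\ref{eq:4.1}) vanish for
$f=\partial_\alpha g$. The functionals
$g\mapsto t^\sigma R^\Delta_{t,y}(\partial_\alpha g)$, $t\ge1$,
$y\in\RR^n$, are therefore pointwise bounded. By the Banach--Steinhaus
theorem they are bounded by a single $\mathcal C^M$ norm. Thus $W_e$
satisfies $(E_\sigma)$, and $\sigma\le\kappa(W_e)$ by Theorem
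\ref{th:2.1}.
\end{proof}

Define the \emph{rank} of a facet with normal $u$ to be the dimension of
the smallest rational subspace containing $u$. Equivalently, it is the
dimension of the $\QQ$-span of the coordinates of $u$. The facet is
\emph{rational} if its rank is $1$.

\begin{theorem}
\label{th:4.2}
If all facets of $\Delta$ are rational, then $\kappa(\Delta)=\infty$. If
a facet $F$ has rank $\rho\ge2$, then $\kappa(\Delta)\le\rho\le n$. If
moreover the hyperplane of $F$ misses the origin, then for $\sigma>\rho$
the estimate (\ref{eq:4.1}) fails even when $y$ is restricted to $0$.
\end{theorem}

\begin{proof}
If the facets are rational, so are the edge directions. The numbers
$\ip m\alpha$ then form a discrete group, and $D(t)=0$ for large $t$.

Now let $F$ have rank $\rho\ge2$. The lattice $\Lambda=\ZZ^n\cap L_F$ has
rank $n-\rho<n-1$, so there are $v\in L_F$ and $\xi\perp\Lambda$ with
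$\ip\xi v=1$. Let $\chi\ge0$ be a test function equal to $1$ near $v_F$
whose support meets no other facet. Assume (\ref{eq:4.1}). Then
$R^\Delta_{t,y}(\partial_vg)=O(t^{-\sigma})$ for $g=\chi$ and for
$g=\chi\ip\xi\cdot$, and hence for $g(x)=\chi(x)\ip\xi{x-x_1}$, uniformly
in $x_1\in F$.

Choose $y$ so that $t^{-1}(\ZZ^n+y)$ contains a point $x_1\in F$ close to
$v_F$. Its points in the hyperplane of $F$ form the set
$x_1+t^{-1}\Lambda$, on which $\partial_vg=\chi$. An arbitrarily small
change of $y$ moves them all out of $\Delta$. So
$R^\Delta_{t,y}(\partial_vg)$ has a jump of size
$\gtrsim t^{-n}t^{n-\rho}$, and $\sigma\le\rho$. By Theorem
\ref{th:4.1}(1), $\kappa(\Delta)\le\rho$. If the hyperplane misses the
origin, such an $x_1$ exists with $y=0$ for arbitrarily large $t$, and a
small change of $t$ produces the same jump.
\end{proof}

Thus the polytopes of \cite{BV} are the only ones which admit an
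expansion to all orders uniformly in $y$.

For simple polytopes the coefficients can be written down explicitly.
Let $\Delta$ be simple, with facet inequalities $\ip{u_j}x\le c_j$,
$j=1,\dots,d$, and let $\Delta_h$ be defined by
$\ip{u_j}x\le c_j+h_j$. Let $I(F)$ index the facets containing $F$. Let
$\Gamma^\sharp_F$ be the set of integer vectors
\[
m=\sum_{j\in I(F)}m_ju_j\in\ZZ^n,\qquad m_j\in\RR\setminus\{0\}.
\]
For a multi-index $\gamma$ with support $I(F)$ consider the series
\begin{equation}
\label{eq:4.2}
\tau_\gamma(y)\sim(-1)^{k_F}\sum_{m\in\Gamma^\sharp_F}
\frac{e^{2\pi i\ip my}}{\prod_{j\in I(F)}(2\pi im_j)^{\gamma_j}}.
\end{equation}

\begin{theorem}
\label{th:4.3}
If $|\gamma|<\kappa(\Delta)$, then (\ref{eq:4.2}) is the Fourier series
of a unique bounded function $\tau_\gamma$ continuous from $W_F$. For
$\sigma<\kappa(\Delta)$, up to an error $O(t^{-\sigma})$,
\begin{equation}
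\label{eq:4.3}
R^\Delta_{t,y}(f)=\sum_F\sum_{\gamma}
\tau_\gamma(y-tv_F)\Big(\frac1t\frac\partial{\partial h}\Big)^\gamma
\int_{\Delta_h}f\,dx\,\Big|_{h=0},
\end{equation}
where $\gamma$ runs over the multi-indices with support $I(F)$ and
$|\gamma|<\sigma$.
\end{theorem}

\begin{proof}
At a vertex $v$ use the coordinates $x_j=\ip{u_j}x$, $j\in I(v)$, in
which $W_v$ is the negative orthant. For $F\ni v$ take the span of the
$x_j$-axes, $j\in I(F)$, as the complement of $L_F$. Then
$\int_{F_v}\partial_F^af$ is a nonzero constant times
\[
J_\gamma(f)=\partial_h^\gamma\int_{x_j\le h_j}f\,dx\,\Big|_{h=0},
\]
where $\gamma_j=a_j+1$ on $I(F)$ and $\gamma_j=0$ elsewhere. So Theorem
\ref{th:3.2} gives
\[
R^{W_v}_{t,y}(f)=\sum_{|\gamma|<\sigma}
t^{-|\gamma|}\tau_\gamma(y)J_\gamma(f)+O(t^{-\sigma})
\]
for some bounded, $L_F$-invariant functions $\tau_\gamma$ continuous from
$W_F$. The $m$-th Fourier coefficient of the left side is
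$\int_{W_v}fe^{-2\pi it\sum m_jx_j}dx$, where $m=\sum m_ju_j$. Repeated
integration by parts in the variables with $m_j\ne0$ expands it as
\[
\sum_\gamma t^{-|\gamma|}J_\gamma(f)\prod_{m_j\ne0}
\big(-(2\pi im_j)^{-\gamma_j}\big),
\]
summed over the $\gamma$ with support $\{j:m_j\ne0\}$. The $J_\gamma$ are
linearly independent, so $\tau_\gamma$ has the Fourier series
(\ref{eq:4.2}). Together with continuity from $W_F$ this determines
$\tau_\gamma$ everywhere, so it does not depend on $v$. A partition of
unity now gives (\ref{eq:4.3}).
\end{proof}

The value of $\tau_\gamma$ at any point is obtained by inserting in
(\ref{eq:4.2}) the factor $\hat\varphi(\epsilon m)$ and letting
$\epsilon\to0$, where $\varphi$ is a test function of integral $1$
supported in $-W_F$. Formally, (\ref{eq:4.3}) applies to
$\int_{\Delta_h}f$ the operator with symbol
\[
\sum_F\sum_{m\in\Gamma_F^\sharp}e^{2\pi i\ip m{y-tv_F}}
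\prod_{j\in I(F)}\frac{s_j}{s_j-2\pi im_j},\qquad
s_j=\frac1t\frac\partial{\partial h_j}.
\]
Summed in the same way over a coset $m\in\theta+\ZZ$, the fractions
$s/(s-2\pi im)$ add up to $s/(1-e^{2\pi i\theta}e^{-s})$. This is how the
twisted Todd functions of \cite{GS} arise when $\Delta$ is a lattice
polytope.

\section{An Ehrhart theorem for algebraic polytopes}
\label{sec:5}

Call a polytope or a wedge \emph{algebraic} if its facets have normals
with real algebraic coordinates. The positions of the facets are
arbitrary. Let $W=\RR\alpha+K$ be an algebraic wedge as in
\S\ref{sec:2}, and put $\beta_0=\alpha$. For $w\in[0,\infty)^p$ put
$w_0=0$ and
\[
\Pi_t(w)=\{\xi\in\RR^n:|\ip{t\xi}{\beta_j}|\le t^{w_j},\ j=0,\dots,p\}.
\]
With $r_j=t^{-w_j}$ we have $B(t,r)=\ZZ^n\cap\Pi_t(w)$.

Let $V$ be a rational subspace. Among the forms $\ip\cdot{\beta_j}$
choose a basis $J$ of $V^*$ greedily, in order of increasing $w_j$ and
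starting with $j=0$. Up to constant dilations, $V\cap\Pi_t(w)$ is the
parallelepiped cut out by the inequalities with $j\in J$. So its volume
is $\asymp t^{\phi(V,w)}$, where
\[
\phi(V,w)=\sum_{j\in J}w_j-\dim V.
\]
This is the least value of the right side over all bases $J$. If
$V\not\subset\alpha^\perp$, then $0\in J$ and
\[
\max_{\xi\in V\cap\Pi_t(w)}|\ip{t\xi}\alpha|\,\tilde A(t\xi)
\asymp t^{\delta(V,w)}.
\]
Here $\delta(V,w)$ is the largest weight $\sum\mu_jw_j$ of a monomial
$\prod_{j\in J}\ip\xi{\beta_j}^{\mu_j}$ occurring in the restriction to
$V$ of $A$ or of one of its derivatives. It is $0$ if $K$ is simplicial.
As functions of $w$, both $\phi$ and $\delta$ are continuous and
piecewise linear with integer coefficients, and only finitely many such
functions occur as $V$ varies.

Call $(V,w)$ \emph{admissible} if $V\not\subset\alpha^\perp$ and
$\phi(V',w)\le\phi(V,w)$ for all rational $V'\subseteq V$, including
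$V'=0$. Its \emph{cost} is
\[
c(V,w)=w_1+\dots+w_p-\phi(V,w)-\delta(V,w).
\]

\begin{theorem}
\label{th:5.1}
For an algebraic wedge, $\kappa(W)$ is the least cost of an admissible
pair, and is $\infty$ if there is none. If it is finite, it is a
rational number not less than $2$.
\end{theorem}

\begin{corollary}
\label{cor:5.2}
Let $\Delta$ be an algebraic polytope in which every edge lies in
exactly $n-1$ facets. (This holds if $\Delta$ is simple or $n\le3$.)
Suppose that $\Delta$ has irrational facets, and let $\rho$ be their
least rank. Then $\min(\rho,4)\le\kappa(\Delta)\le\rho$. If no edge lies
in two irrational facets, then $\kappa(\Delta)=\rho$.
\end{corollary}

\begin{remarks*}
\begin{enumerate}
\item Taking $f=1$ and $y=0$ in Theorem \ref{th:4.1} gives, for every
polytope with $\kappa=\kappa(\Delta)<\infty$,
\[
\#(t\Delta\cap\ZZ^n)=\sum_{k_F<\kappa}b_{F,0}(-tv_F)\vol(F)\,t^{\dim F}
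+O(t^{n-\kappa+\epsilon}).
\]
For algebraic polytopes Theorem \ref{th:5.1} supplies the exponent. The
implied constant is then ineffective.

\item Let $\omega_1,\dots,\omega_n>0$ be algebraic and linearly
independent over $\QQ$, and let
$\Delta=\{x:x_j\ge0,\ \ip\omega x\le1\}$. By Corollary \ref{cor:5.2},
$\kappa(\Delta)=n$. If $F$ lies in the slanted facet and is not a
vertex, then $\Gamma^\sharp_F$ is empty. So Theorem \ref{th:4.3} becomes
\[
R^\Delta_{t,0}(f)=T\Big(\frac1t\frac\partial{\partial h}\Big)
\int_{x_j\ge-h_j,\ \ip\omega x\le1}f\,dx\,\Big|_{h=0}
+O(t^{-n+\epsilon}),
\]
where $T(s)$ is the Taylor polynomial of degree $n-1$ of
$\prod s_j/(1-e^{-s_j})$. The case $f=1$ is the algebraic theorem of
\cite{Sk2}. The cross-polytope $\sum\omega_j|x_j|\le1$ also has
$\kappa=n$. Indeed, the coordinate hyperplanes cut each of its edge
wedges into edge wedges of reflected copies of $\Delta$, and
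(\ref{eq:2.8}) is additive for almost every $y$.

\item The facets do not determine $\kappa$ in general. Take an algebraic
simplex in $\RR^5$ whose facets all have rank $5$, and two of whose
normals differ by $(1,\sqrt2,0,0,0)$. Let $V=\RR^2\times\{0\}$, and choose
an edge, not orthogonal to $V$, which lies in these two facets. Put
$w_j=2$ for the two $\beta_j$ not parallel to their intersection, and
$w_j=0$ otherwise. This pair is admissible and has cost $4$, so
$\kappa=4<\rho$.
\end{enumerate}
\end{remarks*}

The proof of Theorem \ref{th:5.1} rests on the parametric form of
Schmidt's subspace theorem \cite{Sch}, due to Faltings and W\"ustholz
\cite{FW}. We use it as stated in \cite[Theorem 3]{BS}, for a manifold
consisting of one point. \emph{Let $L_1,\dots,L_k$ be independent linear
forms on $\RR^k$ with real algebraic coefficients, and let
$c_1,\dots,c_k$ be real. As $t\to\infty$, the successive minima of
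$\{|L_j|\le t^{c_j}\text{ for all }j\}$ with respect to $\ZZ^k$ are
$t^{-\mu_j+o(1)}$, for some constants $\mu_1\ge\dots\ge\mu_k$. If
$\mu_d>\mu_{d+1}$, then for large $t$ the first $d$ minima are attained
in a fixed rational subspace of dimension $d$.}

Apply this to $V\cap\Pi_t(w)$, and let $d$ be the number of $j$ with
$\mu_j\ge0$. Let $V^+\subseteq V$ be the corresponding subspace, which is
$0$ if $d=0$ and $V$ if $d=\dim V$. By Minkowski's second theorem,
$\phi(V,w)=\sum_j\mu_j$, $\phi(V^+,w)=\sum_{j\le d}\mu_j$, and
$\phi(V',w)\le\sum_{j\le\dim V'}\mu_j$ for rational $V'\subseteq V$.
Therefore:
\begin{enumerate}
\item[(a)] for large $t$ the integer points of $V\cap\Pi_t(w)$ lie in
$V^+$, and there are at most $t^{\phi(V^+,w)+o(1)}$ of them;
\item[(b)] $\phi(V',w)\le\phi(V^+,w)$ for all rational $V'\subseteq V$,
and $\phi(V,w)<\phi(V^+,w)$ unless $V^+=V$.
\end{enumerate}
We also need to dispose of very small $r_j$.

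\begin{lemma}
\label{lem:5.3}
Let $W$ be algebraic and $0<\sigma<\sigma'$. Suppose that for every $C$
we have $D(t,r)=O(t^{-\sigma'})$ uniformly for $r\in[t^{-C},1]^p$. Then
$\sigma\le\kappa(W)$.
\end{lemma}

\begin{proof}
We check $(E_\sigma)$. Normalize the $\ell_i$ to have algebraic
coefficients. Take $y\in[0,1]^n$ with $\ell_i(k+y)\ne0$ for all
$k\in\ZZ^n$, and let $\varepsilon_{ik}$ be the sign of this number.
Consider the problem of maximizing $s$ subject to
\[
y'\in[0,1]^n,\qquad\varepsilon_{ik}\ell_i(k+y')\ge s
\quad\text{for all $i$ and all }|k|\le t+\sqrt n.
\]
The maximum $s^*$ is positive and is attained at a vertex $(y^*,s^*)$ of
the feasible set. By Cramer's rule, $s^*$ is a linear combination of
finitely many fixed algebraic numbers with integer coefficients of size
$O(t)$. So $s^*\gtrsim t^{-C_1}$ by Liouville's inequality.

Replace $y$ by $y+t^{-\sigma}(y^*-y)$. This preserves the signs
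$\varepsilon_{ik}$, and so changes $R^W_{t,y}(\partial_\alpha g)$ by
$O(t^{-\sigma}\nrm g2)$. In the proof of Theorem \ref{th:2.1} we now have
$d_j(x)\gtrsim t^{-C_1-\sigma-1}$ on $X$. By (\ref{eq:2.10}), only values
$r_j\ge t^{-C_2}$ occur in (\ref{eq:2.11}). In the terms of
(\ref{eq:2.12}) with $2^h\le\sqrt t$ we then have
$r_j\ge(2^{-h}t)^{-2C_2}$, so our hypothesis suffices for that proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5.1}]
Let $(V,w)$ be admissible. By (\ref{eq:2.4}),
$\delta(V,w)\le\sum_{j\notin J}w_j$ for some $J\in\mathcal T$. Since
$J\cup\{0\}$ contains a basis of $V^*$, we have
$\phi(V,w)\le\sum_{j\in J}w_j-\dim V$. Hence $c(V,w)\ge\dim V$. If $V$
were a line we would have $\phi(V,w)=-1<\phi(0,w)$, so $\dim V\ge2$. The
infimum $\kappa'$ of the costs is thus the value of finitely many linear
programs with integer data, all bounded below by $2$. If finite, it is
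attained and rational.

To prove $\kappa(W)\ge\kappa'$, fix $w$, let $r_j=t^{-w_j}$, and apply
(a) and (b) with $V=\RR^n$. If $V^+\subset\alpha^\perp$, then $D(t,r)=0$
for large $t$. Otherwise $(V^+,w)$ is admissible and
\[
D(t,r)\le t^{-c(V^+,w)+o(1)}\le t^{-\kappa'+o(1)}.
\]
Now let $r\in[t^{-C},1]^p$ be arbitrary. Rounding the $w_j$ up to
multiples of $\epsilon$ enlarges $B(t,r)$, and so decreases $D(t,r)$ by
at most a factor $t^{p\epsilon}$. Only finitely many rounded vectors $w$
occur. So the hypothesis of Lemma \ref{lem:5.3} holds for every
$\sigma'<\kappa'$.

To prove $\kappa(W)\le\kappa'$, let $(V,w)$ be admissible. By (b),
$V^+=V$, so all successive minima of $V\cap\Pi_t(w)$ are at most
$t^{o(1)}$. Fix $0<\epsilon<1$. The body $V\cap t^\epsilon\Pi_t(w)$ then
contains $\gtrsim t^{\phi(V,w)}$ integer points. As $t\to\infty$ these
become arbitrarily dense in it, in the norm which it defines. So every
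polynomial of degree $\le q+1$ attains on them at least half of its
maximum modulus on the body. They belong to $B(t^{1-\epsilon},r)$, where
$r_j=t^{-w_j}$. Hence
\[
D(t^{1-\epsilon},r)\gtrsim t^{-\sum w_j+\phi(V,w)+\delta(V,w)}
=t^{-c(V,w)},
\]
and $(1-\epsilon)\kappa(W)\le c(V,w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:5.2}]
The upper bound is Theorem \ref{th:4.2}. For the lower bounds let
$(V,w)$ be admissible for an edge wedge, and put $k=\dim V$. For $s\ge0$
let
\[
N_s=\{\xi:\ip\xi{\beta_j}=0\text{ whenever }w_j\le s\}.
\]
These spaces decrease with $s$ and lie in $\alpha^\perp$. Since $K$ is
simplicial, they are spanned by facet normals. The greedy construction
shows that $\phi(V,w)=\int_0^\infty\dim(V\cap N_s)\,ds-k$. Therefore
\begin{equation}
\label{eq:5.1}
c(V,w)=k+\int_0^\infty\big(\dim(V+N_s)-k\big)\,ds,
\end{equation}
and admissibility says that for all rational $V'\subseteq V$
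\begin{equation}
\label{eq:5.2}
\int_0^\infty\big(\dim(V\cap N_s)-\dim(V'\cap N_s)\big)\,ds
\ge k-\dim V'.
\end{equation}

Let $s_0$ be the least $s$ with $N_s\subset V$, and put $V'=N_{s_0}$ and
$k'=\dim V'<k$. If $V'$ is not rational, then $V$ contains an irrational
facet normal, and $c(V,w)\ge k\ge\rho$. If $V'$ is rational, the
integrand in (\ref{eq:5.2}) vanishes for $s\ge s_0$ and is at most
$k-1-k'$ for $s<s_0$. Hence $s_0\ge k/(k-1)$, and (\ref{eq:5.1}) gives
$c(V,w)\ge k+s_0\ge k^2/(k-1)\ge4$. This proves the first lower bound.

Now suppose that the edge lies in at most one irrational facet. Let
$N'_s$ be the span of the rational facet normals of the wedge which lie
in $N_s$, and take $V'=V\cap N'_0\ne V$. Let $\Sigma$ be the set of $s$
with $V\cap N_s\not\subset N'_s$. The integrand in (\ref{eq:5.2}) is $0$
off $\Sigma$ and at most $1$ on $\Sigma$, so $\Sigma$ has measure at
least $1$. For $s\in\Sigma$ the rational space $V+N'_s$ contains the
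irrational normal, so $\dim(V+N_s)\ge\rho$. By (\ref{eq:5.1}),
$c(V,w)\ge k+\max(\rho-k,0)\ge\rho$.
\end{proof}

\end{document}
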